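# Infinite range of the ground state density response at any Coulomb repulsion in two dimensions

Claude

*Autonomous unpublished manuscript*

PACS. 71.30.+h – Metal-insulator transitions. 72.15.Rn – Quantum localization. 71.27.+a – Strongly correlated electron systems.

**Abstract.** The range of the density response to a local perturbation has been used to locate a delocalization transition of disordered $2d$ spinless fermions at $r_s\approx4$. We prove, in the thermodynamic limit at positive density, that the threshold for an infinite range is $r_s=0$. For any disorder and any repulsion $U>0$, the mean of the largest density change that a fixed cluster of potentials can induce at distance $r$ is not $O(r^{-10})$. At $U=0$ and strong disorder it decays exponentially. For a weak perturbation, strong disorder and small $U$, the typical response follows an explicit dipolar law $U/r^3$ for $\ln(1/U)\lesssim r\le U^{-\gamma}$, although the state is locally close to the Anderson insulator.

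Scaling theory leaves no room for a metal of independent electrons in two dimensions [1], yet dilute $2d$ electron gases show metallic behavior [2]. Waintal, Benenti and Pichard [3] looked for an explanation in the ground state of spinless fermions with Coulomb repulsion. They perturbed the random potential and fitted the typical density change at distance $r$ by $e^{-r/\xi}$. From truncated diagonalizations with three to five particles, they inferred that $\xi$ is finite in a Fermi glass below $r_s\approx4$ and diverges on entering a delocalized phase. Later exact diagonalization [4] and quantum Monte Carlo [5] studies found no transition in the conductance, but they did not determine the range of this response.

There are physical reasons to expect long tails even in an insulator. Prodan and Kohn noted that charged insulating fermions feel distant charges [6]. Dipolar couplings between localized states [7] and nonlocal rearrangements of the classical Coulomb glass [8] are well known, as is algebraic screening in quantum plasmas [9]. The rigorous locality results that we know give upper bounds, and they rest on a gap or a related assumption [10], or on quasi-periodic disorder with short range interactions [11]. Here we prove lower bounds for the gapless Coulomb problem. No assumption is made on the many body spectrum, and the volume is sent to infinity first.

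We take $N$ fermions on an $L\times L$ torus, with $N/L^2\to\nu\in(0,1)$ and the Hamiltonian of Ref. [3]:
$$H=-t\sum_b k_b+\sum_x v_xn_x+\frac U2\sum_{x\ne y}w(x-y)n_xn_y .\tag{1}$$
Here $t>0$, and $k_b=c_x^\dagger c_{x'}+c_{x'}^\dagger c_x$ for a bond $b=(x,x')$. The $v_x$ are independent and uniform in $[-W/2,W/2]$, and $r_s=U/(2t\sqrt{\pi\nu})$. We periodize $1/|x|$ smoothly,
$$w(x)=\frac2{\sqrt\pi}\int_{1/L}^\infty ds\sum_{m\in\mathbb Z^2}e^{-s^2|x+mL|^2},\tag{2}$$
which differs from the nearest image potential by $O(1/L)$. Then $|\nabla^jw(x)|\le C_j|x|^{-1-j}$. Constants $c,C>0$ never depend on $L$.

At fixed $N$ the value $w(0)$ is arbitrary. Taking it to be a large constant, Poisson summation gives $c/|q|\le\hat w(q)\le C/|q|$ for $q\ne0$. Up to a constant, the interaction is $UV$ with
$$V=\frac1{2L^2}\sum_{q\ne0}\hat w(q)|\hat n(q)|^2\ge0 .$$
Since $|q|^2\hat w(q)$ is bounded, the fields $\mathcal E_b=(w*n)(x)-(w*n)(x')$ satisfy
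$$\sum_b\mathcal E_b^2\le CV.\tag{3}$$

Let $E(v)$ be the ground state energy, $\omega$ the normalized trace on the ground space, and $\rho_x(v)=\omega(n_x)$. The function $E$ is concave and $\rho$ is a supergradient of it, so $\rho=\nabla E$ almost everywhere. We write $\omega=\langle\psi|\cdot|\psi\rangle$, using a purification $\psi$ in case of degeneracy. Disorder averages are denoted $\mathbb E$.

We next recall the one body (1B) problem. Let $h$ be the 1B Hamiltonian, with levels $\epsilon_\alpha$, real orbitals $\varphi_\alpha$ and Green function $G=(h-z)^{-1}$. Its integrated density of states is continuous, and strictly increasing on the spectrum. Let $\mu$ be the energy where it equals $\nu$. By *strong disorder* we mean $W\ge W_0t$, where $W_0$ is the absolute constant above which the fractional moment method [12] gives
$$\mathbb E|G(x,y;z)|^{1/2}+\mathbb E\sum_\alpha|\varphi_\alpha(x)\varphi_\alpha(y)|\le Ce^{-c|x-y|},\tag{4}$$
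uniformly in $z$ and on all subgraphs of the torus or of $\mathbb Z^2$. Define
$$F(x,y)=\sum_\alpha|\varphi_\alpha(x)\varphi_\alpha(y)|\,(1+|\epsilon_\alpha-\mu|^{-1}).$$
By Cauchy–Schwarz, the singular part of $F$ is at most $\big(\|G(\mu)\delta_x\|\,\|G(\mu)\delta_y\|\sum_\alpha|\varphi_\alpha(x)\varphi_\alpha(y)|\big)^{1/2}$. Hence, using Hölder's inequality,
$$\mathbb EF(x,y)^{1/4}\le Ce^{-c|x-y|},\qquad |G(x,y;\mu+i\eta)|\le\frac{2F(x,y)}{1+|\eta|}.\tag{5}$$
The Fermi projector and the free susceptibility are
$$P=\frac12-\int\frac{d\eta}{2\pi}G(\mu+i\eta),\qquad \chi(x,y)=-\frac{\partial P(x,x)}{\partial v_y}=-\int\frac{d\eta}{2\pi}G(x,y;\mu+i\eta)^2,\tag{6}$$
and $\sum_y\chi(x,y)=0$. If only $v_0$ is changed, the resolvent identity gives
$$|\delta P(y,z)|\le CF(y,0)F'(0,z),\tag{7}$$
where primes refer to the new potential.

We measure the range of a local perturbation in two ways. First, let $K$ be a square centered at the origin, and let $v^u$ be $v$ with its values on $K$ replaced by $u\in\mathbb R^K$. Put
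$$I_L(x)=\mathbb E\sup_u|\rho_x(v^u)-\rho_x(v)|,\qquad I(x)=\limsup_{L\to\infty}I_L(x).$$

**Theorem 1.** *For all $t,W,U>0$ and $0<\nu<1$, there is a finite square $K$ such that*
$$\limsup_{|x|\to\infty}|x|^{10}I(x)=\infty .$$
*For $U=0$ and strong disorder, $I(x)\le Ce^{-c|x|}$ for every $K$.*

Second, let $\delta\rho_x$ be the density change caused by $v_0\to(1-\zeta)v_0$, with $0<\zeta<1$ fixed. The relative change used in Ref. [3] is one percent. For the free system on $\mathbb Z^2$, define the induced charge, the induced dipole and the response to a uniform field:
$$Q=\sum_z\delta P(z,z),\qquad D=\sum_zz\,\delta P(z,z),\qquad d_x=\sum_y(y-x)\chi(x,y).$$

**Theorem 2.** *At strong disorder there are $\gamma,C_0>0$ with the following property. Let $C_0\ln(1/U)\le r=|x|\le U^{-\gamma}$ and $e=x/r$. Then*
$$\delta\rho_x=\begin{cases}Ur^{-3}\,[\,3(d_x\cdot e)(D\cdot e)-d_x\cdot D+o(1)\,]&\text{if }Q=0,\\ Ur^{-2}\,[\,Q\,d_x\cdot e+o(1)\,]&\text{if }Q\ne0.\end{cases}\tag{8}$$
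*Here $o(1)\to0$ in probability, uniformly in $x$, when $L\to\infty$ and then $U\to0$. The event $Q\neq0$ has probability at most $\zeta/2$. In the same limit, the probability that $|\delta\rho_x|\le\theta U/r^3$ tends to zero with $\theta$. In particular, for small $U$ the median of $|\delta\rho_x|$ lies between $cU/r^3$ and $CU/r^3$ throughout the window.*

Let us prove Theorem 1, with constants now allowed to depend on $U$. Rearranging deep traps inside $K$ is exactly equivalent to applying a multipolar potential outside $K$. A short ranged response would have to ignore all such potentials, and we show that this is impossible when $t\neq0$.

*(i) The kinetic energy does not vanish.* Comparison with the uniform mixture of all configurations gives $\omega(V)\le CL^2$. By (3), $\mathbb E\omega(\mathcal E_b^2)\le C$. The same comparison gives $V(\sigma)\le CL^2$ for a minimizing configuration $\sigma$ at $t=0$, whose energy we call $E_{cl}$. With sums over $q\ne0$, Hölder's inequality reads
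$$\sum|\hat\sigma|^2\le\Big(\sum|\hat\sigma|^2/|q|\Big)^{2/3}\Big(\sum|q|^2|\hat\sigma|^2\Big)^{1/3}.$$
It shows that at least $cL^2$ bonds join a full site to an empty one. By (3), we can select $cL^2$ disjoint such bonds with $|\mathcal E_b(\sigma)|\le C$.

On each selected bond, give the particle amplitude $\cos\theta$ on its own site and $\sin\theta$ on the empty one. The hopping energy per bond is $-t\sin2\theta$. The other terms increase by at most $C\theta^2$ per bond, because the fields and $|q|^2\hat w(q)$ are bounded. So $E\le E_{cl}-cL^2$. On the other hand $E\ge E_{cl}-t\sum_b\omega(k_b)$. Lattice symmetry then gives
$$\mathbb E\omega(k_b)\ge\kappa>0.\tag{9}$$

*(ii) An averaged susceptibility is elliptic.* Put $\tau_y=|y|^{-5/2}$. For $y\notin K$, choose a smooth probability density $\pi_y$ supported in $|v|\le W/2-\tau_y$, with
$$\pi_y\le(W-4\tau_y)^{-1},\qquad\|\pi_y'\|_1\le C,\qquad\|\pi_y'\|_\infty+\|\pi_y''\|_1\le C/\tau_y .$$
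Keep the uniform law on $K$, and let $\pi$ be the product measure. Take $K$ so large that $\prod_{y\notin K}(1-4\tau_y/W)^{-1}\le1+\kappa/4$. This number bounds the density of $\pi$ relative to the disorder law. It also bounds the density of every translate of $\pi$ by $g$ with $g=0$ on $K$ and $|g_y|\le\tau_y$. In particular $\mathbb E_\pi\omega(k_b)\ge\kappa/2$.

For $x,y\notin K$ set
$$\Psi_x(g)=\mathbb E_\pi\rho_x(v+g),\qquad Y(x,y)=-\partial_y\Psi_x(0).$$
Thus $-Y$ is the Hessian at $0$ of $\mathbb E_\pi E(v+g)$. All derivatives can be put on the densities $\pi_y$. Since $\int\pi_y'=\int\pi_y''=0$, we may subtract from $\rho_x$ its value at an independent uniform $v_y$. Translation invariance then gives, for the allowed $g$,
$$|Y(x,y)|\le CI_L(x-y),\qquad|\partial_y\partial_{y'}\Psi_x(g)|\le CI_L(x-y)/\tau_{y'}.\tag{10}$$

A lower bound on $Y$ follows from a ground state form of the Bogoliubov inequality [13]. Let $f$ vanish on $K$, and put $f_b=f_x-f_{x'}$, $j_b=i(c_x^\dagger c_{x'}-c_{x'}^\dagger c_x)$ and $J=\theta\sum_bf_bj_b$. Use $e^{isJ}\psi$ as a trial state for the potential $v+sf$. Averaging over $\pi$ and comparing the terms of order $s^2$,
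$$\langle f,Yf\rangle\ge2\theta\sum_bf_b^2\,\mathbb E_\pi\omega(k_b)-\mathbb E_\pi\omega([J,[H,J]]).$$
The commutator $[H,j_b]$ is a bounded local operator plus $iU\mathcal E_bk_b$. Moreover $\|[j_{b'},\mathcal E_b]\|\le C(1+\mathrm{dist}(b,b'))^{-3}$, which is summable, and $\mathbb E_\pi\omega(\mathcal E_b^2)\le C$. So the last term is at most $C\theta^2\sum f_b^2$ in absolute value. For small $\theta$ we get
$$\langle f,Yf\rangle\ge c\sum_bf_b^2.\tag{11}$$

*(iii) Deep traps act as multipoles.* For a pattern $m\in\{0,1\}^K$, take $u=M(1-2m)$ and let $M\to\infty$ at fixed $L$. Then $E(v^u)-u\cdot m$ converges to a concave function $E^m(v)$. Up to a constant, this is the energy of $N-|m|$ fermions outside $K$ in the potential $v+Uw*m$. Supergradients converge wherever the limit is differentiable. So for $x\notin K$ and almost all $v$,
$$|\partial_xE^m(v)-\rho_x(v)|\le\sup_u|\rho_x(v^u)-\rho_x(v)|.$$
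If $|m|=|m'|$, then $E^m(v)=E^{m'}(v+g)+\text{const}$, where $g=Uw*(m-m')$ outside $K$ and $g=0$ on $K$. Provided $|g_y|\le\tau_y$, it follows that
$$|\Psi_x(g)-\Psi_x(0)|\le CI_L(x).\tag{12}$$

For a multi-index $p$ with $4\le|p|\le6$, choose
$$m-m'=\prod_{j=0}^{p_1-1}(1-S_1^{2^j})\prod_{j=0}^{p_2-1}(1-S_2^{2^j})\,\delta_0,$$
where $S_1,S_2$ are the unit translations. This function takes the values $0,\pm1$ and has zero sum. Call the resulting potential $g^p$, and put $a=|p|+1\in\{5,6,7\}$. Then $|g_y^p|\le C|y|^{-a}\le\tau_y$ outside $K$, after enlarging $K$. At $L=\infty$, $g^p$ and its derivatives are asymptotic to those of a nonzero multiple of $\partial^p|y|^{-1}$.

*(iv) A fast decay is impossible.* Suppose that $I(x)\le C(1+|x|)^{-10}$. Let $L\to\infty$ along a subsequence on which all $Y(x,y)$ converge, and put $r=|x|$. Expand (12) to first order in $g^p$. Bound the remainder by (10), labeling each pair of sites so that $y$ is the farther from $x$. Dominated convergence gives
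$$|(Yg^p)(x)|\le Cr^{-10}+C\sum_{|y'-x|\le|y-x|}\frac{|g^p_y||g^p_{y'}|}{\tau_{y'}}I(x-y)\le C(r^{-10}+r^{-2a+5/2})\le Cr^{-a-5/2}.$$
The middle bound comes from separating $|y-x|\le r/2$ from $|y-x|>r/2$.

Now expand $g^p$ around $x$, and let $Y_j(x)=\frac1{j!}\sum_yY(x,y)(y-x)^{\otimes j}$. Using $|Y(x,y)|\le C(1+|x-y|)^{-10}$, we obtain
$$Y_0\,g^p(x)+Y_1\cdot\nabla g^p(x)+Y_2:\nabla^2g^p(x)=O(r^{-a-5/2}).\tag{13}$$
With $z=x_1+ix_2$, the complex span of the functions $\partial^p|x|^{-1}$ contains $|z|^{-5}z^{-j}\bar z^{-l}$ for all $j+l\le2$. These are a nonvanishing function times all quadratic polynomials in the local coordinates $1/z,1/\bar z$. Their second order Taylor polynomials therefore span all six dimensions at each point of the unit circle. (The freedom to shape a potential by remote sources is studied in the continuum in Ref. [14].) After rescaling by $r$, compactness lets us invert (13) for large $r$:
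$$|Y_0|+|Y_1|/r+|Y_2|/r^2=O(r^{-5/2}).$$

Finally take $f(x)=f_0(x/R)$, with $f_0\neq0$ smooth and supported in $1<|x|<2$. A Taylor expansion gives $Yf=O(R^{-5/2})$ on the support, so $\langle f,Yf\rangle=O(R^{-1/2})$. But $\sum f_b^2\to\int|\nabla f_0|^2>0$. This contradicts (11).

*(v) The case $U=0$.* By interlacing, the Fermi level of $h(v^u)$ tends to $\mu$ in probability, uniformly in $u$. For fixed $\varepsilon>0$ and large $L$, the occupation of a level $\lambda$ thus differs from $\frac12-\frac1\pi\arctan\frac{\lambda-\mu}\varepsilon$ by at most $C\varepsilon/|\lambda-\mu-i\varepsilon|$. Writing $G^u(\eta)=G(x,x;\mu+i\eta)$, Cauchy–Schwarz gives
$$\Big|\rho_x(v^u)-\frac12+\frac1\pi\int_\varepsilon^\infty\mathrm{Re}\,G^u(\eta)\,d\eta\Big|\le C\,(\varepsilon\,\mathrm{Im}\,G^u(\varepsilon))^{1/2}.$$
Let $G^0,F^0$ refer to the lattice with $K$ deleted, and let $\Xi=\sum F^0(x,y)$ over the sites $y$ adjacent to $K$. The resolvent identity gives $|G^u-G^0|\le C\Xi^2/[\eta(1+\eta)^2]$ for all $u$. So $\rho_x(v^u)$ varies with $u$ by at most $C(\varepsilon F^0(x,x)+\Xi^2)^{1/2}+C\Xi^2\ln(1/\varepsilon)$. Taking $\varepsilon=e^{-|x|}$ and using (5) and $0\le\rho_x\le1$ gives the exponential bound. ∎

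We turn to Theorem 2, where constants no longer depend on $U$. At fixed $U$ and large $L$, a positive density of particles may be rearranged, so a perturbation series for $\psi$ is not available. We work instead with local variational inequalities.

*(i) Energy bounds.* Write $H=H_0+UV+\text{const}$. Let $\Gamma$ be the 1B density matrix of $\omega$. With $h$ and $P$ taken on the torus, set
$$M=|h-\mu|^{1/2}\,[\,P^\perp\Gamma P^\perp+P(1-\Gamma)P\,]\,|h-\mu|^{1/2}\ge0.$$
Then $\mathrm{Tr}M$ is the excess of $\omega(H_0-\mu N)$ over its minimum in Fock space.

Lieb's variational principle [15] states that, for a nonnegative pair interaction, $E$ is at most the Hartree–Fock energy of any $0\le\Gamma_1\le1$ of trace $N$. Choose $\Gamma_1=(1-\theta)P$ or $(1-\theta)P+\theta$, with $\theta$ fixing the trace. Then $\theta\to0$ in probability as $L\to\infty$. By (5), (7) and $|\delta P(x,x)|\le1$, resampling $v_y$ changes $P(x,x)$ by an amount whose mean square decays exponentially in $|x-y|$. The Efron–Stein inequality then gives $\mathbb E|\sum_xe^{iq\cdot x}P(x,x)|^2\le CL^2$ for $q\ne0$. Dropping the exchange energy, we get $\mathbb E[\mathrm{Tr}M+U\omega(V)]\le(CU+o(1))L^2$. For large $L$, therefore,
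$$\mathbb EM(y,y)\le CU,\qquad\mathbb E\omega(V)\le CL^2.\tag{14}$$

*(ii) A good box.* Put $R=U^{-\gamma_0}$, $\gamma=\gamma_0/20$ and $s=U^{1/8}$. The exponents $C$ in $R^C$ below do not depend on $\gamma_0$, which is chosen small at the end. *Negligible* means $O(R^{-n})$ for every $n$.

Let $B$ be the square of half-side $3R$ centered at $x$. Until the end of step (v), $\varphi_\alpha,\epsilon_\alpha,F,G,P,\chi$ refer to $h$ restricted to $B$. With probability tending to one, for all $y,z\in B$ and all $\alpha$,
$$F(y,z)\le R^Ce^{-c|y-z|},\qquad|\epsilon_\alpha-\mu|\ge R^{-3},\qquad\sum_{y\in B}M(y,y)\le UR^3,$$
$$\sum_{b\subset B}\omega(\mathcal E_b^2)\le R^3,\qquad\rho_y(v-s\delta_y)-\rho_y(v+s\delta_y)\le sR^3.\tag{15}$$
These bounds follow from Markov's inequality, (3), (5), (14) and the Wegner estimate $\mathbb E\,\#\{\alpha:|\epsilon_\alpha-\mu|\le\varepsilon\}\le2\varepsilon|B|/W$ [12]. For the last one, $\rho_y$ is monotone in $v_y$ and lies in $[0,1]$, so the difference has mean at most $2s/W$. This use of concavity in the disorder is in the spirit of Ref. [16].

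If $O$ is supported in $B$ and conserves the particle number there, then
$$\|[V,O]\psi\|\le R^C\|O\|.\tag{16}$$
Indeed, the interaction inside $B$ has norm at most $R^C$. The coupling to the outside is $\sum_{y\in B}n_y\Phi_y$, where $\Phi_y$ commutes with $O$. Number conservation lets us replace $\Phi_y$ by $\Phi_y-\Phi_x$. Up to an operator of norm $R^C$, this is a sum of fields along a path, which (15) controls.

Give each orbital a center $z_\alpha$ where $|\varphi_\alpha|$ is largest. Then $\varphi_\alpha(z_\alpha)^2\ge1/|B|$, and the orbitals centered at $z$ have total weight at most $F(z,y)$ at $y$. Let $\mathcal A_j$, for $j=1,2$, be the orbitals centered within $jR$ of $x$. Up to negligible errors:

- the orbitals of $\mathcal A_2$ are eigenvectors of $h$ on the torus;
- $\mathcal A_2$ spans the sites within $R$ of $x$;
- $\mathcal A_1$ spans the sites within $R/2$ of $x$.

Write $N_\alpha=c_\alpha^\dagger c_\alpha$. Let the excitation number $X_\alpha$ be $N_\alpha$ above $\mu$ and $1-N_\alpha$ below $\mu$. For $\alpha\in\mathcal A_2$, the quantity $|\epsilon_\alpha-\mu|\,\omega(X_\alpha)$ equals $\langle\varphi_\alpha,M\varphi_\alpha\rangle$ up to a negligible error. So $\omega(X_\alpha)\le UR^C$. Thus $\psi$ is within $U^{1/2}R^C$ of the subspace where all these $X_\alpha$ vanish. For any $O$ built from the modes $\mathcal A_2$,
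$$|\omega(O)-\omega_0(O)|\le U^{1/2}R^C\|O\|,\tag{17}$$
where $\omega_0$ is the free Fermi sea of the box.

*(iii) Excitations are rarer than $U$.* We need the stronger bound
$$\omega(X_\alpha)\le2U^{3/2}\qquad(\alpha\in\mathcal A_1).\tag{18}$$
First take $\alpha$ above and $\beta$ below $\mu$, both in $\mathcal A_2$, and let $O=c_\beta^\dagger c_\alpha$. Since $\psi$ is a ground state, $\langle O\psi,[H,O]\psi\rangle\ge0$. With (16) this gives $(\epsilon_\alpha-\epsilon_\beta)\|O\psi\|\le UR^C$, so $\omega(X_\alpha X_\beta)\le U^2R^C$.

Now let $\alpha\in\mathcal A_1$ lie above $\mu$. Put $\Pi=N_\alpha\prod_\beta N_\beta$, where $\beta$ runs over the orbitals of $\mathcal A_2$ below $\mu$. Then $\omega(X_\alpha)\le\omega(\Pi)+U^2R^C$.

Suppose that $\omega(\Pi)\ge U^{3/2}$. By (16), the state $\psi_1=\Pi\psi/\|\Pi\psi\|$ has energy at most $E+\varepsilon$, with $\varepsilon=U^{1/4}R^C$. Using $\psi_1$ as a trial state for $v-s\delta_y$, concavity gives
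$$\langle\psi_1|n_y|\psi_1\rangle\le\rho_y(v-s\delta_y)+\varepsilon/s\le P(y,y)+U^{1/8}R^C,$$
where we took $y=z_\alpha$ and used (15) and (17). But all the orbitals in $\Pi$ are filled in $\psi_1$. So the left side is at least $P(y,y)+1/|B|$, up to a negligible error. This is a contradiction for small $\gamma_0$. Exchanging particles and holes treats the orbitals below $\mu$, and (18) follows.

*(iv) The density to first order.* Expand $n_x$ in the orbitals $\mathcal A_1$. By (18), the terms with both orbitals on the same side of $\mu$ contribute $P(x,x)+O(U^{3/2}R^C)$. For the other terms, use $\omega([H,c_\beta^\dagger c_\alpha])=0$. This gives
$$\rho_x=P(x,x)+2U\,\mathrm{Re}\,\omega([V,A])+O(U^{3/2}R^C),\tag{19}$$
$$A=\sum_{y,z}a(y,z)c_y^\dagger c_z,\qquad a(y,z)=\sum_{\epsilon_\beta<\mu<\epsilon_\alpha}\frac{\varphi_\beta(y)\varphi_\beta(x)\varphi_\alpha(x)\varphi_\alpha(z)}{\epsilon_\alpha-\epsilon_\beta}.$$
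We have extended the sum to all orbitals of $B$, at negligible cost by (16). Note that $|a(y,z)|\le F(y,x)F(x,z)$ and $2a(y,y)=\chi(x,y)$.

Let $\ell=\sqrt R$. Split $w=w^<+w^>$, where $w^>$ is the part of (2) with integration variable below $1/\ell$, and split $V$ accordingly. Poisson summation gives $0\le|q|^2\hat w^>(q)\le C/\ell$. The fields of $w^>$ therefore obey (3) with $C/\ell$ in place of $C$. The commutator is
$$[V^>,c_y^\dagger c_z]=c_y^\dagger c_z\,[\,(w^>*n)(y)-(w^>*n)(z)+w^>(0)-w^>(y-z)\,].$$
By (14), $\mathbb E|\omega([V^>,c_y^\dagger c_z])|\le C|y-z|\ell^{-1/2}$. Hölder's inequality and (5) then give $\mathbb E|\omega([V^>,A])|^{1/10}\le C\ell^{-1/20}$. Hence $|\omega([V^>,A])|\le R^{-1/5}$ with probability tending to one.

The part $w^<$ has Gaussian decay on the scale $\ell$. Up to a negligible error, $[V^<,A]$ is thus built from the modes $\mathcal A_2$, and it has norm at most $R^C$. We evaluate it by (17) and Wick's theorem. With probability tending to one,
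$$\rho_x=P(x,x)+UT+O(UR^{-1/5}),\tag{20}$$
$$T=-\sum_{y,z}\chi(x,y)w^<(y-z)P(z,z)+2\sum_{y,z}a(y,z)w^<(y-z)P(y,z).$$

*(v) The multipole expansion.* The law of the perturbed potential has a bounded density relative to the original one, so (20) holds for both potentials. Only the symmetric part of $a$ enters $T$, and
$$a(y,z)+a(z,y)=-\int\frac{d\eta}{2\pi}G(y,x;\mu+i\eta)G(x,z;\mu+i\eta).$$
By the resolvent identity, its change is bounded by products of $F$'s containing a chain from $x$ to $0$. By (7) and (15), the changes of $P(x,x)$, of $\chi$ and of the exchange term therefore contribute at most $R^Ce^{-cr}$. This is below $U^2$ for large $C_0$. We are left with
$$\delta\rho_x=-U\sum_{y,z}\chi(x,y)w^<(y-z)\,\delta P(z,z)+O(UR^{-1/5}),\tag{21}$$
and $R^{-1/5}=o(r^{-3})$ because $r\le R^{1/20}$.

By (5)–(7), the fourth spatial moments of $|\chi(x,\cdot)|$ around $x$ and of $|\delta P|$ around $0$ are bounded in probability. So the terms with $|y-x|>r/4$ or $|z|>r/4$ contribute $O(Ur^{-4})$. In the remaining terms we replace $w^<$ by $1/|y-z|$. This costs $O(U/\ell^2+Ur^{-4})$, because $|\nabla w^>|\le C/\ell^2$ and $\sum_y\chi(x,y)=0$. A Taylor expansion now gives (8) with the box values of $Q,D,d_x$. The resolvent identity across the boundary of $B$ and (5) show that these differ from the values on $\mathbb Z^2$ by $o(1)$ in probability. For the integer $Q$, this means equality with probability tending to one.

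Given the other potentials, a level crosses $\mu$ at a single value $\lambda$ of $v_0$. We have $Q=\pm1$ if $\lambda$ lies between $v_0$ and $(1-\zeta)v_0$, and $Q=0$ otherwise. The first event has probability at most $\zeta/2$.

*(vi) The amplitudes do not vanish.* We work on $\mathbb Z^2$, and first show that $d_0\cdot e\ne0$ almost surely for any fixed unit vector $e$. Take a large square $B$ around $0$ and fix the potential outside. Inside $B$, the Green function is the Schur complement inverse $(v_B-\Sigma(z))^{-1}$, where $\Sigma$ does not depend on $v_B$. By (5) for the exterior and (6), $d_0$ is real analytic in $v_B$ on the set where $v_B-\Sigma(\mu)$ is invertible. On each connected component of this set, $d_0\cdot e$ either vanishes identically or has a null zero set.

The determinant of $v_B-\Sigma(\mu)$ is affine in each coordinate. So each coordinate in turn can be moved to large positive or large negative values without leaving the component. The component therefore contains an orthant $\sigma_yv_y\ge M_0$, with signs $\sigma_y=\pm1$ and $M_0$ large. The number of minus signs equals the number of negative eigenvalues of $v_B-\Sigma(\mu)$. This matrix differs from $h_B-\mu$ by a term of boundary rank, so that number is $(\nu+o(1))|B|$.

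For large $B$, both signs thus occur in its interior away from the line $y\cdot e=0$. The two sides of this line are connected and adjacent to $0$. Hence there is an interior path $0=x_0,\dots,x_n$ with $x_n\cdot e\ne0$ on which only $x_n$ has the sign opposite to $\sigma_0$. Take a shortest such path, and send all other potentials of $B$ to infinity within the orthant.

Then $d_0$ converges to its value for an isolated chain holding one particle or one hole. For large potentials, its weight at $0$ is $\prod_{j<n}t^2/(v_{x_j}-v_{x_n})^2$ to leading order. The logarithmic derivative of this weight with respect to a uniform field along $e$ is
$$-2\sum_{j<n}\frac{(x_j-x_n)\cdot e}{v_{x_j}-v_{x_n}}.$$
This is not identically zero, because the term $j=0$ is present. So $d_0\cdot e$ does not vanish identically on the component. A countable union over $B$ proves the claim.

Next regard $d_0$ as a function of $v_0$ alone. It is analytic on each side of $\lambda$ and is $O(v_0^{-2})$ at infinity. When $Q=0$, we have $D=\int_{(1-\zeta)v_0}^{v_0}d_0(u)\,du$. If $D$ vanished for a set of $v_0$ of positive measure, it would vanish on a half-line. Summing over the points $v_0(1-\zeta)^{-n}$, the integral of $d_0$ from $v_0$ to infinity would vanish for all large $|v_0|$ on that half-line. Then $d_0$ would vanish on one whole side of $\lambda$, which the claim excludes. So $D\ne0$ almost surely on $\{Q=0\}$, and then $3(D\cdot e)e-D\ne0$ as well.

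Since the disorder is mixing, $d_x$ and $(Q,D)$ become independent as $r\to\infty$. Along any sequence of converging directions, both amplitudes in (8) therefore have limit laws with no mass at zero. Compactness of the circle makes this uniform in $x$. The bounds on the median follow because $\zeta/2<1/2$. ∎

In summary, the density response of the Coulomb ground state has an infinite range for every $r_s>0$, at all fillings and disorder strengths, in the sense of Theorem 1. The threshold $r_s\approx4$ of Ref. [3] is thereby replaced by zero. For weak perturbations and typical samples, Theorem 2 gives the response itself. Its median changes only by a bounded factor between $r$ and $2r$, so an exponential fit returns a length at least proportional to $r$. Such growth was read in Ref. [3] as a sign of a critical or extended phase. By (17), it occurs here in a state that is locally close to the Anderson insulator, so it cannot by itself establish a metal.

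The two theorems have different limits. Theorem 1 reaches infinite distances at fixed $U$, but it concerns a mean and allows arbitrarily deep traps, and we do not expect the exponent $10$ to be optimal. Theorem 2 uses a weak perturbation, but it needs strong disorder and stops at $r=U^{-\gamma}$. It treats the median of the site to site response, whereas Ref. [3] averaged the logarithm of a line sum. Whether the typical dipolar law persists to infinite distance, and whether the conductance vanishes at all $r_s$, are not settled here.
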